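\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\debar}{\bar{\partial}}
\newcommand{\CH}{\mathbf{CH}}
\newcommand{\JJ}{\mathscr{J}}

\title[Convergence of regularized residue currents]
{The rate of convergence of regularized residue currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bj\"ork and Samuelsson proved that products of regularized residue and principal
value currents converge, with some H\"older exponent, under a complete intersection
hypothesis. We find the exact order of the error and, as a consequence, the optimal
exponent. On a locally irreducible variety we also show that their hypothesis is
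necessary for convergence, except in an explicit case where all limits are zero.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a holomorphic function on a complex manifold and let $\chi$ be smooth on
$[0,\infty]$ with $\chi(0)=0$ and $\chi(\infty)=1$. As $\epsilon\to 0$, the smooth
functions $\chi(|f|^2/\epsilon)/f$ converge to the principal value current $1/f$ of
Herrera--Lieberman, \cite{HL}, and their $\debar$-images converge to the residue
current $\debar(1/f)$. Coleff--Herrera, \cite{CH}, defined products of such residue
currents by integrating over tubes $\bigcap_j\{|f_j|^2=\epsilon_j\}$ and letting
$\epsilon\to0$ along certain admissible paths. Examples of Passare--Tsikh,
\cite{PT}, and Bj\"ork, \cite{Bj}, show that some restriction on the path is needed
even for complete intersections. Smooth cut-off functions behave better. Passare,
\cite{Pa}, obtained convergence along most paths $\epsilon_j=\delta^{s_j}$,
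Samuelsson, \cite{S1}, removed all restrictions for two functions, and
Bj\"ork--Samuelsson, \cite{BS}, did so for any number of functions. In this paper we
determine how fast the convergence is, and when it takes place.

Let $X$ be an $N$-dimensional complex manifold with a Hermitian form $\beta$, and let
$V\subseteq X$ be analytic of pure dimension $n$. Let $f_1,\dots,f_q$ be holomorphic
functions on $X$, none of which vanishes identically on a component of $V$, and let
$0\le p\le\min(q,n)$. Fix integers $\ell_j\ge1$ and functions
$\chi_j\in C^\infty([0,\infty])$ that vanish to order $\ell_j$ at $0$ and satisfy
$\chi_j(\infty)=1$. Let $\mu\in\CH_V$ be a Coleff--Herrera current, for instance the
integration current $[V]$; see Section~\ref{sec:CH}. With
$\chi_j^\epsilon=\chi_j(|f_j|^2/\epsilon_j)$ we put
\[
\Phi_\epsilon=
\frac{\debar\chi_1^\epsilon\wedge\dots\wedge\debar\chi_p^\epsilon\,
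\chi_{p+1}^\epsilon\cdots\chi_q^\epsilon}{f_1^{\ell_1}\cdots f_q^{\ell_q}}\wedge\mu .
\]
Let $I=\{1,\dots,p\}$, and let $\JJ$ consist of the sets $I\cup\{k\}$, $p<k\le q$,
together with $I$ if $p\ge1$. Put $Z_J=V\cap\{f_j=0,\ j\in J\}$. The complete
intersection hypothesis is that
\begin{equation}\label{CI}
Z_J \text{ is empty or has dimension } n-|J|,\qquad J\in\JJ .
\end{equation}
Under this hypothesis, \cite[Theorem 1]{BS} says that $\Phi_\epsilon$ converges
unrestrictedly to the Coleff--Herrera product
\[
\Phi_0=\debar\frac1{f_1^{\ell_1}}\wedge\dots\wedge\debar\frac1{f_p^{\ell_p}}\,
\frac1{f_{p+1}^{\ell_{p+1}}\cdots f_q^{\ell_q}}\wedge\mu ,
\]
and that $|(\Phi_\epsilon-\Phi_0).\varphi|\le C\|\varphi\|_M|\epsilon|^\omega$ for
some $\omega>0$. Here $|\epsilon|=\max_j\epsilon_j$ and $\|\cdot\|_M$ is the
$C^M$-norm. The exponent comes from the monomials in a resolution of singularities
and is not identified. L\"ark\"ang--Samuelsson Kalm, \cite{LS}, extended the estimate
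to sections of vector bundles, again with an unspecified exponent.

To describe the true size of the error, put
\[
P_J(\epsilon)=V\cap\{|f_j|^2<\epsilon_j,\ j\in J\},\qquad
\beta_{J,\epsilon}=\sum_{j\in J}\frac{i\,df_j\wedge d\bar f_j}{\epsilon_j},
\]
and, for $U\Subset X$,
\[
W_J(\epsilon,U)=\int_{U\cap P_J(\epsilon)}
\beta_{J,\epsilon}^{|J|-1}\wedge\beta^{n-|J|+1},\qquad
W=\sum_{J\in\JJ}W_J .
\]
We measure the error by the modulus of continuity at the origin,
\[
\Omega_\varphi(\epsilon)=\sup\big\{|(\Phi_{\epsilon'}-\Phi_0).\varphi|;\
0<\epsilon_j'\le\epsilon_j \text{ for all } j\big\}.
\]

\begin{theorem}\label{main}
Assume \eqref{CI}. Let $K$ be a compact subset of an open set $U\Subset X$. There are
positive constants $C$, $M$, $\epsilon_0$ such that the following holds for
$|\epsilon|<\epsilon_0$.
\begin{itemize}
\item[(i)] If each $\chi_j$ equals $1$ near $\infty$, then
\[
\Omega_\varphi(\epsilon)\le C\|\varphi\|_M\,W(\epsilon,U)
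\]
for all test forms $\varphi$ with support in $K$. For arbitrary $\chi_j$ the same is
true with $W(\epsilon,U)$ replaced by
$|\epsilon|+\int_1^{\epsilon_0/|\epsilon|}W(s\epsilon,U)\,ds/s^2$.
\item[(ii)] If $\mu=[V]$ and the $\chi_j$ are non-decreasing, then there are finitely
many test forms $\varphi_\nu$ in $U$, independent of $\epsilon$, such that
\[
W(\epsilon,K)\le C\max_\nu\Omega_{\varphi_\nu}(\epsilon).
\]
If $p=q$, there is a single test form $\varphi$ in $U$ such that
$W(\epsilon,K)\le C|(\Phi_\epsilon-\Phi_0).\varphi|$.
\end{itemize}
\end{theorem}

The function $W$ does not involve $\mu$, $\ell_j$ or $\chi_j$, although the constants
do. Taking all $\epsilon_j$ equal we obtain the optimal H\"older exponent. Let
$x\in\bigcup_{J\in\JJ}Z_J$. For each $J\in\JJ$ with $x\in Z_J$, write
$|f_J|^2=\sum_{j\in J}|f_j|^2$ and let $\omega_J$ be the supremum of all $c$ such that
\[
\frac{(i\partial\debar|f_J|^2)^{|J|-1}\wedge\beta^{n-|J|+1}}{|f_J|^{2(c+|J|-1)}}
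\]
is integrable on $V$ near $x$. Let $d_J$ be the multiplicity at $x$ of the
intersection cycle $V\cdot\prod_{j\in J}\operatorname{div}f_j$. Put
$\omega=\min_J\omega_J$ and $d=\max_Jd_J$.

\begin{corollary}\label{exponent}
Assume \eqref{CI}. Then $\omega$ is rational and $1/d\le\omega\le1$. There is an
integer $0\le\kappa<n$, equal to $0$ if $\omega=1/d$, such that
\begin{equation}\label{holder}
|(\Phi_\epsilon-\Phi_0).\varphi|\le
C\|\varphi\|_M\,|\epsilon|^\omega\,\big|\log|\epsilon|\big|^\kappa
\end{equation}
for small $\epsilon$ and all $\varphi$ supported near $x$, provided that $\omega<1$
or that the $\chi_j$ equal $1$ near $\infty$. In the remaining case \eqref{holder}
holds with $\kappa+1$ in place of $\kappa$. If $\mu=[V]$ and the $\chi_j$ are
non-decreasing, then \eqref{holder} fails in every neighborhood of $x$ with any
larger $\omega$ or smaller $\kappa$.
\end{corollary}

For one function on a manifold, $\omega$ is the log canonical threshold. For
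$p=q=n$ it is the reciprocal of the \L ojasiewicz exponent; see
Section~\ref{sec:point}. The bound $\omega\ge1/d$ is effective: for polynomial data,
B\'ezout's theorem gives $d\le\deg V\cdot\max_J\prod_{j\in J}\deg f_j$.

Our second theorem shows that \eqref{CI} cannot be weakened where the limit is
non-zero.

\begin{theorem}\label{converse}
Let $p\ge1$, let $x\in Z_I$, and assume that $V$ is irreducible at $x$. Let
$\mu=[V]$ and let the $\chi_j$ be non-decreasing, $0$ near $0$ and $1$ near $\infty$.
There is a neighborhood of $x$ in which $\Phi_\epsilon$ has an unrestricted limit for
all $\ell_1,\dots,\ell_q$ if and only if one of the following holds:
\begin{itemize}
\item[(A)] condition \eqref{CI} is satisfied in a neighborhood of $x$;
\item[(B)] $\int_{U\cap P_I(\epsilon)}\beta_{I,\epsilon}^p\wedge\beta^{n-p}\to0$ as
$\epsilon\to0$, for some neighborhood $U$ of $x$.
\end{itemize}
In case {\rm(B)}, $\Phi_\epsilon\to0$ near $x$ for every choice of $\mu$, $\ell_j$
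and $\chi_j$.
\end{theorem}

Case (B) occurs, e.g., for $f=(z_1,z_1+z_1^2z_2)$ at $0\in\C^2$, where the integral
is $O(|\epsilon|)$.

A parallel approach to these currents replaces $\chi_j^\epsilon$ by
$|f_j|^{2\lambda_j}$ and uses analytic continuation. For one function the poles are
governed by the Bernstein--Sato polynomial, whose largest root is minus the log
canonical threshold, \cite[Section 10]{Ko}, so the exponent in that case is the
expected one. For complete intersections, Samuelsson, \cite{S2}, proved analyticity in
a neighborhood of the origin that does not depend on the orders of the poles.

Two devices in our proof are borrowed. One is to treat the arguments of the cut-off
functions as independent variables and to Taylor expand in a resolution, as in
\cite{S1,BS} and building on \cite{CH,Pa}. The other is to move $\debar$ away from one
factor before resolving the singularities, as in \cite{S2,BS}. We combine them with
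an estimate by positive measures (Proposition~\ref{key}) and with plurisubharmonicity
(Proposition~\ref{means}). We do not treat the vector bundle currents of \cite{LS},
and we do not try to minimize $M$.

\section{The case of an isolated zero}\label{sec:point}

Let $p=q=n$ and let $x$ be an isolated point of $Z_I$. In coordinates $z$ centered at
$x$, and for a small neighborhood $U$ of $x$, put
\[
r(\epsilon)=\sup\{|z|;\ z\in U\cap P_I(\epsilon)\}.
\]
Take $\mu=[V]$, $\ell_j=1$, and $\varphi=|z|^2df_1\wedge\dots\wedge df_n$ near $x$.
The substitution $t=f(z)$ turns $\Phi_\epsilon.\varphi$ into a mean value of
$u(t)=\sum_{f(z)=t}|z|^2$ over a region where $|t_j|^2$ is of size $\epsilon_j$.
Since $u$ is non-negative and plurisubharmonic, one expects this mean to be of size
$r(\epsilon)^2$. Indeed, we show in Section~\ref{sec:proof} that
\begin{equation}\label{radius}
W(\epsilon,U)\asymp r(\epsilon)^2,
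\end{equation}
where $\asymp$ means that the quotient is bounded above and below by positive
constants for small $\epsilon$. Theorem~\ref{main} thus says that no other test form,
and no higher order of the poles, gives a larger error. It also follows that
$\omega=1/\mathcal L$, where $\mathcal L$ is the infimum of all $a$ such that
$|f(z)|\ge c|z|^a$ on $V$ near $x$ for some $c>0$.

For the Passare--Tsikh map $f=(z_1^4,\,z_1^2+z_2^2+z_1^3)$, whose residue integral is
discontinuous, the regularized product has an error of exact order
$\epsilon_1^{1/4}+\epsilon_2^{1/2}$. For $f=(z_1,\,z_1+z_2^k)$ we get
$\omega=1/k=1/d$, although both hypersurfaces are smooth.

\section{Coleff--Herrera currents}\label{sec:CH}

A current $\mu$ of bidegree $(0,N-n)$ belongs to $\CH_V$ if it is $\debar$-closed, is
annihilated by the conjugates of the holomorphic functions that vanish on $V$, and has
the standard extension property. The last condition means that
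$\psi(|g|^2/\delta)\mu\to\mu$ as $\delta\to0$ whenever $g$ is holomorphic,
$V\setminus g^{-1}(0)$ is dense in $V$, and $\psi$ is a smooth approximation of the
characteristic function of $[1,\infty)$. We also admit currents of bidegree
$(*,N-n)$ whose coefficients with respect to the forms $dz_B$ are of this kind. Then
$[V]\in\CH_V$.

We will use Bj\"ork's representation, \cite{Bj}, \cite[Proposition 4]{BS}. If
$\mu\in\CH_V$ has bidegree $(0,N-n)$, then locally
\begin{equation}\label{rep}
\mu.(\xi\wedge dz)=\lim_{\delta\to0}\int_{V\cap\{|h|>\delta\}}
\frac{Q(\xi)\wedge\vartheta}{h},\qquad \xi\in\mathscr D_{0,n}.
\end{equation}
Here $Q$ is a holomorphic differential operator acting on the coefficients of $\xi$,
$\vartheta$ is a holomorphic $n$-form, and $h$ is a holomorphic function that does not
vanish identically on any component of $V$.

For $L\subseteq\{1,\dots,q\}$ with $|L|\le n$ we write $df_L=\bigwedge_{j\in L}df_j$
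and $d\log f_L=\bigwedge_{j\in L}df_j/f_j$. On
$V_{reg}\setminus\{f_1\cdots f_q=0\}$ we consider the positive measure
\[
\nu_L=\bigwedge_{j\in L}\frac{i\,df_j\wedge d\bar f_j}{|f_j|^2}\wedge\beta^{n-|L|}.
\]
In local coordinates it is comparable to $\sum_{|B|=n-|L|}|d\log f_L\wedge dz_B|^2$,
where $|\eta|^2=i^{n^2}\eta\wedge\bar\eta$.

Let $K$ be a compact subset of an open set $U$ in a coordinate ball, and let $\eta$ be
a meromorphic $n$-form on $V$. Discard the components on which $\eta\equiv0$. By
Hironaka's theorem there is a modification $\pi\colon\tilde V\to V$ over a
neighborhood of $K$, with $\tilde V$ smooth, such that $\pi^{-1}(K)$ is covered by
finitely many unit polydiscs $\Delta$ with $\pi(\bar\Delta)\subset U$, in which
\begin{equation}\label{chart}
f_j=u_j\,y^{\alpha_j},\qquad \eta=u\,y^b\,dy,\qquad b\in\Z^n .
\end{equation}
The functions $u$ and $u_j$ are holomorphic and non-vanishing near $\bar\Delta$, and
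we omit $\pi^*$. We call these polydiscs \emph{monomial charts} for $\eta$. Lebesgue
measure is denoted by $d\lambda$.

\section{The key proposition}

Neither the poles $f_j^{-\ell_j}$ nor the singularities of $\mu$ appear on the right
hand side of the following estimate. Condition \eqref{CI} is not assumed in this
section.

\begin{proposition}\label{key}
Let $K$ be a compact subset of an open set $U\Subset X$ and let $|L|\le n$. There are
constants $A$, $C$, $M$ with the following property. Let
$g_j\in C^\infty([0,\infty))$ vanish to order $\ell_j$ at $0$, and put
\[
g_j^*(t)=\max_{0\le k\le M}\ \sup_{t/A\le s\le At}|(s\partial_s)^kg_j(s)| .
\]
Then, for all $\epsilon\in(0,\infty)^q$ and all test forms $\varphi$ with support in
$K$,
\[
\Big|\prod_{j=1}^q\frac{g_j(|f_j|^2/\epsilon_j)}{f_j^{\ell_j}}\;
\overline{d\log f_L}\wedge\mu.\varphi\Big|
\le C\|\varphi\|_M\int_{V\cap U}\prod_{j=1}^qg_j^*(|f_j|^2/\epsilon_j)\,\nu_L .
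\]
\end{proposition}

\begin{proof}
The form in front of $\mu$ is smooth since $\ell_j\ge1$. Replacing $g_j(t)$ by
$\psi(t/\delta_j)g_j(t)$ increases $g_j^*$ at most by a factor independent of
$\delta_j$. By the standard extension property we recover the left hand side by
letting the $\delta_j$ tend to $0$ one at a time. We may therefore assume that each
$g_j$ vanishes near $0$. After a partition of unity we may also assume that
\eqref{rep} holds and that $\varphi=\phi\,d\bar z_B\wedge dz$.

Put $\eta=d\log f_L\wedge dz_B$. The operator $Q$ commutes with multiplication by
anti-holomorphic functions, and
\[
\partial_{z_s}\,g(|f_j|^2/\epsilon_j)
=(tg')(|f_j|^2/\epsilon_j)\;\partial_{z_s}f_j/f_j .
\]
By Leibniz' rule it is thus enough to estimate, uniformly for small $\delta$, finitely
many integrals
\begin{equation}\label{term}
\int_{V\cap\{|h|>\delta\}}\tilde\phi\,\prod_j\tilde g_j(|f_j|^2/\epsilon_j)\;
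\theta\wedge\bar\eta .
\end{equation}
Here $\tilde\phi$ is a derivative of $\phi$, $\tilde g_j=(t\partial_t)^{k_j}g_j$ with
$k_j$ at most the order of $Q$, and $\theta$ is a fixed meromorphic $n$-form with poles
along $hf_1\cdots f_q=0$.

Choose monomial charts for $\eta$ in which $h$ too is a monomial times a unit, and a
subordinate partition of unity. If the monomial is non-constant we absorb the unit in
one coordinate; otherwise the condition $|h|>\delta$ is void for small $\delta$. In
both cases the domain of integration is invariant under rotations of each $y_s$.
Write $\theta=v\,y^{-c}dy$ with $v$ holomorphic. Up to a constant, the contribution of
one chart to \eqref{term} is
\begin{equation}\label{chartterm}
\int_{\Delta\cap\{|h|>\delta\}}\Psi(y,t(y))\,y^{-c}\,\bar y^{b}\,d\lambda(y),
\qquad t_j(y)=|y^{\alpha_j}|^2/\epsilon_j ,
\end{equation}
where, with $\rho$ from the partition of unity,
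\[
\Psi(y,t)=\rho\,\tilde\phi\,v\,\bar u\,\prod_j\tilde g_j\big(t_j|u_j(y)|^2\big).
\]
Note that $t(y)$ only depends on $r=(|y_1|,\dots,|y_n|)$.

For any $F\in C^\infty(\bar\Delta)$ and $k\in\Z^n$ we have
\begin{equation}\label{fourier}
\Big|\int_{[0,2\pi]^n}F(re^{i\xi})e^{-ik\cdot\xi}\,d\xi\Big|
\le C_k\|F\|_{m}\prod_sr_s^{|k_s|}\le C_k\|F\|_m\,r^k,
\end{equation}
where $m=\sum|k_s|$. In one variable this holds because the Taylor polynomial of $F$
of degree less than $|k|$ contributes nothing. The general case follows by treating
one variable at a time. We apply \eqref{fourier} with $k=b+c$ to
$F=\Psi(\cdot,t)$, keeping $t=t(r)$ fixed. Since
$y^{-c}\bar y^b=r^{b-c}e^{-i(b+c)\cdot\xi}$, the modulus of \eqref{chartterm} is at
most
\[
C\int_\Delta\|\Psi(\cdot,t(y))\|_m\,|y^b|^2\,d\lambda(y).
\]

Choose $A$ so that $|u_j(y')|^2\le A|u_j(y)|^2$ for all $y,y'\in\bar\Delta$, and let
$M$ be at least $m$ plus the order of $Q$, for all charts and terms. A derivative in
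$y$ of $\tilde g_j(t_j|u_j|^2)$ is a combination of the functions
$((s\partial_s)^k\tilde g_j)(t_j|u_j|^2)$, with coefficients that are polynomials in
derivatives of $\log|u_j|^2$. Hence
\[
\|\Psi(\cdot,t(y))\|_m\le C\|\varphi\|_M\prod_jg_j^*(|f_j(y)|^2/\epsilon_j),
\qquad y\in\Delta .
\]
Finally $|y^b|^2d\lambda\le C|\eta|^2\le C\nu_L$ on $\Delta$, and
$\pi(\Delta)\subset U$.
\end{proof}

\subsection{Two lemmas on polyhedra}
Let $S_J(\epsilon)$ denote the shell
$V\cap\{\epsilon_j/2\le|f_j|^2<\epsilon_j,\ j\in J\}$.

\begin{lemma}\label{shell}
If $U\Subset X$, then $\nu_L(U\cap S_L(\epsilon))$ is bounded uniformly in
$\epsilon$.
\end{lemma}

\begin{proof}
Consider a monomial chart for $\eta=d\log f_L\wedge dz_B$. Expanding
$df_j/f_j=\sum_s\alpha_{js}\,dy_s/y_s+du_j/u_j$ we get
$\eta=\sum_Sc_S\,dy/\prod_{s\in S}y_s$ with holomorphic $c_S$. Only those sets $S$
occur for which the vectors $(\alpha_{js})_{j\in L}$, $s\in S$, are linearly
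independent. Fix such an $S$ and fix $y_s$ for $s\notin S$. On $S_L(\epsilon)$ each sum
$\sum_{s\in S}\alpha_{js}\log|y_s|$, $j\in L$, lies in an interval of uniformly
bounded length. So $(\log|y_s|)_{s\in S}$ lies in a set of uniformly bounded volume,
and the integral of $\prod_{s\in S}|y_s|^{-2}$ over the shell is uniformly bounded.
\end{proof}

\begin{lemma}\label{doubling}
Let $K$ be a compact subset of an open set $U\Subset X$ and let $A\ge1$. Then
$W_J(A\epsilon,K)\le CW_J(\epsilon,U)$ for small $\epsilon$.
\end{lemma}

\begin{proof}
Locally $W_J$ is comparable to the sum of the terms
\begin{equation}\label{Wterms}
\prod_{j\in L}\epsilon_j^{-1}\int_{P_J(\epsilon)}|df_L\wedge dz_B|^2,
\qquad L\subset J,\quad |L|=|J|-1,\quad |B|=n-|L| .
\end{equation}
Take a monomial chart for $df_L\wedge dz_B$. If $\alpha_j=0$ for some $j\in J$, the
chart does not meet $P_J(A\epsilon)$ for small $\epsilon$. Otherwise, for a small
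fixed $a>0$, the map $y\mapsto ay$ sends $\Delta\cap P_J(A\epsilon)$ into
$\Delta\cap P_J(\epsilon)$. This map multiplies $|y^b|^2d\lambda$ by a constant.
\end{proof}

\section{Plurisubharmonic means}

Condition \eqref{CI} is used to compare $W_J$ with mean values of plurisubharmonic
functions. The decay estimate (a) below is a holomorphic instance of the H\"older
estimate with exponent $1/d$ for $d$-valued Dirichlet minimizers in the plane; see
\cite{DLS}. We give a direct proof.

\begin{proposition}\label{means}
Let $J\in\JJ$ and assume that $Z_J$ is empty or has dimension $n-|J|$. Let $K$ be a
compact subset of an open set $U\Subset X$, and let $d\ge1$ bound the multiplicities
of $V\cdot\prod_{j\in J}\operatorname{div}f_j$ on $K$. Then there are a neighborhood
$U'\subset U$ of $K$, a number $\epsilon_0>0$, and a bounded function $D_J\ge0$ on
$(0,\epsilon_0]^J$, non-decreasing in each variable, such that
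\begin{itemize}
\item[(a)] $D_J(s\epsilon)\le s^{1/d}D_J(\epsilon)$ for $0<s\le1$;
\item[(b)] $C^{-1}W_J(\epsilon,U')\le D_J(\epsilon)\le CW_J(\epsilon,U)$.
\end{itemize}
Moreover, if the $\chi_j$ are non-decreasing, then
\begin{itemize}
\item[(c)] there is a test form $\varphi_J$ in $U$ such that
\[
T_J(\epsilon)=\int_V\bigwedge_{j\in J}\frac{\debar\chi_j^\epsilon}{f_j^{\ell_j}}
\wedge\varphi_J
\]
tends to $0$ with $\epsilon$, and $T_J(\epsilon)\ge C^{-1}W_J(\epsilon,K)$ for small
$\epsilon$.
\end{itemize}
\end{proposition}

\begin{proof}
If $Z_J\cap K=\emptyset$ we take $D_J=0$ and $\varphi_J=0$. Otherwise put $r=|J|$ and
write $f_J=(f_j)_{j\in J}$. Fix $x\in Z_J\cap K$ and coordinates $z$ centered at $x$.
For a generic linear map $w\colon\C^N\to\C^{n-r}$, the germ of $(f_J,w)$ on $V$ at $x$
is finite, and its degree is the multiplicity of the cycle at $x$. Choose finitely
many such maps $w^a$ for which the forms $dw^a_1\wedge\dots\wedge dw^a_{n-r}$ span the
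constant $(n-r,0)$-forms. (If $r=n$ there is one index $a$ and no $w$.)

Fix $a$ and write $w=w^a$. There are a neighborhood $U_a\subset U$ of $x$ and
polydiscs $\mathbb D\subset\C^r$ and $\mathbb D'\subset\C^{n-r}$ such that
\[
F=(f_J,w)\colon V\cap U_a\to\mathbb D\times\mathbb D'
\]
is a branched covering of degree $d_a\le d$ with $F^{-1}(0)=\{x\}$. Let $\rho\ge0$ be
a test function in $\mathbb D'$ with $\rho(0)>0$ and integral $1$. Counting points
with multiplicity, put
\[
\tau(t,w)=\sum_{F(z)=(t,w)}|z|^2,\qquad
u(t)=\int\tau(t,w)\rho(w)\,d\lambda(w).
\]
These functions are continuous. They are plurisubharmonic since
$i\partial\debar\tau=F_*(i\partial\debar|z|^2)$. Let $D_a(\epsilon)$ and
$m_a(\epsilon)$ be the mean values of $u-u(0)$ over the polydisc
$\{|t_j|^2<\epsilon_j\}$ and over its distinguished boundary, respectively. Both are
non-decreasing in each $\epsilon_j$ and convex in $\log\epsilon$, and
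$0\le D_a\le m_a$.

\smallskip

We first prove that
\begin{equation}\label{decay}
D_a(s\epsilon)\le s^{1/d}D_a(\epsilon),\qquad 0<s\le1 .
\end{equation}
Fix $(t,w)$ outside the branch locus of $F$. For $\sigma\le0$ let $g(\sigma)$ be the
mean of $\tau(\zeta t,w)-\tau(0,w)$ over the circle $|\zeta|^2=e^\sigma$. Then $g$ is
convex and $g(-\infty)=0$. The disc $\zeta\mapsto(\zeta t,w)$, $|\zeta|\le1$, meets
the branch locus for finitely many $\zeta$. Over an annulus that avoids them, the
fiber of $F$ splits into cycles
\[
z=\sum_{\nu\in\Z}c_\nu\zeta^{\nu/k},\qquad c_\nu\in\C^N,\quad 1\le k\le d,
\]
and such a cycle contributes $k\sum_\nu|c_\nu|^2e^{\nu\sigma/k}$ to $g$. Each
exponent $\nu/k$ is either non-positive or at least $1/d$, so
$(\nu/k)^2\ge(\nu/k)/d$. Hence $g''\ge g'/d$ outside a finite set. By convexity $g'$
has no downward jumps, so $e^{-\sigma/d}g'$ is non-decreasing. Integrating from
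$-\infty$ gives $g\le d\,g'$, which means that $e^{-\sigma/d}g$ is non-decreasing.
Now $D_a(e^\sigma\epsilon)$ is the average of $g(\sigma)$ over $t$ in the polydisc
$\{|t_j|^2<\epsilon_j\}$ and over $w$ with weight $\rho$. This proves \eqref{decay}.

\smallskip

If $D(\epsilon)$ is the mean of a subharmonic function $v$ over the disc
$\{|t|^2<\epsilon\}\subset\C$, then Jensen's formula gives
\[
\epsilon D'(\epsilon)=\frac1{4\pi}\int_{|t|^2<\epsilon}(1-|t|^2/\epsilon)\,\Delta v .
\]
Apply this to $u$ in each variable and use the formula for $i\partial\debar\tau$. We
find that $E_a=\sum_j\epsilon_j\,\partial D_a/\partial\epsilon_j$ is a positive
constant times
\[
\sum_{j\in J}\int_{U_a\cap P_J(\epsilon)}\Big(1-\frac{|f_j|^2}{\epsilon_j}\Big)
\bigwedge_{k\in J\setminus\{j\}}\frac{i\,df_k\wedge d\bar f_k}{\epsilon_k}
\wedge i\partial\debar|z|^2\wedge\rho(w)\,d\lambda(w).
\]
Therefore $E_a(\epsilon)\le CW_J(\epsilon,U)$. By the spanning property of the $w^a$,
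there is also a neighborhood $U_x$ of $x$ such that
$W_J(\epsilon/2,U_x)\le C\sum_aE_a(\epsilon)$. Differentiating \eqref{decay} at $s=1$
gives $D_a\le d\,E_a$, and convexity gives $E_a(\epsilon)\le D_a(4\epsilon)$. Thus
\begin{equation}\label{local}
D_a(\epsilon)\le CW_J(\epsilon,U),\qquad
W_J(\epsilon/8,U_x)\le C\sum_aD_a(\epsilon).
\end{equation}

Cover $Z_J\cap K$ by finitely many $U_x$, and let $D_J$ be the sum of all the
corresponding $D_a$. Then (a) and the second inequality in (b) hold. Choose open sets
$U'\Subset U''\Subset U$ containing $K$ such that the $U_x$ cover
$Z_J\cap\overline{U''}$. They then cover $U''\cap P_J(\epsilon)$ for small $\epsilon$.
By Lemma~\ref{doubling} and \eqref{local},
$W_J(\epsilon,U')\le CW_J(\epsilon/8,U'')\le CD_J(\epsilon)$, which completes (b).

\smallskip

To prove (c), let $\theta\ge0$ be a smooth function on $[0,\infty)^J$ that equals $1$
near $0$ and has small support. Put
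\[
\varphi_a=c\,\Big(|z|^2-\frac{u(0)}{d_a}\Big)\,\theta\big((|f_j|^2)_{j\in J}\big)
\prod_{j\in J}f_j^{\ell_j-1}\;df_J\wedge\rho(w)\,d\lambda(w).
\]
This form has compact support on $V\cap U_a$, so we can cut it off to a test form in
$U_a$ without changing it on $V$. With a suitable constant $c\ne0$, pushing forward by
$F$ gives
\[
\int_V\bigwedge_{j\in J}\frac{\debar\chi_j^\epsilon}{f_j^{\ell_j}}\wedge\varphi_a
=\int_{[0,\infty)^J}(\theta m_a)\big((s_j\epsilon_j)_{j\in J}\big)
\prod_{j\in J}d\chi_j(s_j).
\]
The right hand side tends to $0$ by dominated convergence, and its integrand is
non-negative. Choose $0<s_0<1<s_1$ with $\chi_j(s_0)<\chi_j(s_1)$ for all $j$. For
small $\epsilon$ the integral is then at least
$C^{-1}m_a(s_0\epsilon)\ge C^{-1}D_a(s_0\epsilon)$. With $\varphi_J$ the sum of all
the $\varphi_a$ we get $T_J(\epsilon)\ge C^{-1}D_J(s_0\epsilon)$, and (c) follows from
(b) and Lemma~\ref{doubling}.
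\end{proof}

\section{Proof and consequences of Theorem \ref{main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Choose an open set $U_1$ with $K\subset U_1\Subset U$. Apply
Proposition~\ref{means} to $K\subset U_1$ for every $J\in\JJ$, with common $U'$, $d$
and $\epsilon_0$. Put $D=\sum_JD_J$ for $|\epsilon|\le\epsilon_0$, and let $D$ be a
large constant for $|\epsilon|>\epsilon_0$, so that $D$ is non-decreasing in each
variable. Let
\[
H(\epsilon)=\sum_{k\ge0}2^{-k}D(2^k\epsilon).
\]
If all $\chi_j$ equal $1$ near $\infty$, we include in $H$ only the terms with
$k\le k_0$, for a large fixed $k_0$. We claim that
\begin{equation}\label{increment}
|(\Phi_\epsilon-\Phi_{\epsilon'}).\varphi|\le C\|\varphi\|_MH(\epsilon)
\qquad\text{if } \epsilon_j/2\le\epsilon_j'\le2\epsilon_j \text{ for all } j .
\end{equation}

Changing one parameter at a time, we write $\Phi_\epsilon-\Phi_{\epsilon'}$ as a sum
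of $q$ terms. In the $j$th term, $\chi_j^\epsilon$ is replaced by
$\gamma_j=\chi_j^\epsilon-\chi_j^{\epsilon'}$. If $j>p$, this term is of the form in
Proposition~\ref{key} with $L=I$, and we put $J=I\cup\{j\}$. If $j\le p$, we integrate
by parts to remove $\debar$ from $\gamma_j$, using that $\debar\mu=0$. When $\debar$
falls on $\varphi$ we get a term with $J=I$ and $L=J\setminus\{j\}$. When it falls on
the $k$th cut-off function, $k>p$, we get a term with $J=I\cup\{k\}$ and
$L=J\setminus\{j\}$.

In every case $J\in\JJ$, $L\subset J$ and $|L|=|J|-1$. For $k\in J$, the function
$g_k$ of Proposition~\ref{key} is either $at\chi_k'(at)$ or $\chi_k(t)-\chi_k(at)$,
with $1/2\le a\le2$. Hence $g_k^*(t)\le C\min(t,1/t)$, and $g_k^*$ vanishes for large
$t$ if $\chi_k=1$ near $\infty$. For $k\notin J$, $g_k^*$ is bounded. Decomposing into
dyadic shells, we see that each term is at most
\begin{equation}\label{dyadic}
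C\|\varphi\|_M\sum_{m\in\Z^J}2^{-\|m\|}\,\nu_L\big(U'\cap S_J(2^m\epsilon)\big),
\end{equation}
where $\|m\|=\sum|m_j|$ and $2^m\epsilon=(2^{m_j}\epsilon_j)_{j\in J}$. If the $\chi_j$
equal $1$ near $\infty$, only indices with all $m_j\le k_0$ occur. Put
$k(m)=\max(0,\max_jm_j)$. By Lemma~\ref{shell}, the definition of $W_J$, and
Proposition~\ref{means}\,(b),
\[
\nu_L\big(U'\cap S_J(2^m\epsilon)\big)
\le C\min\{1,W_J(2^m\epsilon,U')\}\le CD(2^{k(m)}\epsilon).
\]
Since $\sum_{k(m)=k}2^{-\|m\|}\le C2^{-k}$, the claim \eqref{increment} follows.

Let $|\epsilon|\le\epsilon_0$. Collecting equal arguments of $D$ and using
Proposition~\ref{means}\,(a), we get
\[
\sum_{l\ge0}H(2^{-l}\epsilon)\le2H(\epsilon)+2\sum_{l\ge1}D(2^{-l}\epsilon)
\le CH(\epsilon).
\]
By \eqref{increment}, $\Phi_{2^{-l}\epsilon}.\varphi$ therefore converges as
$l\to\infty$, and the limit differs from $\Phi_\epsilon.\varphi$ by at most
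$C\|\varphi\|_MH(\epsilon)$. Property (a) and the boundedness of $D$ give
\begin{equation}\label{onebyd}
D(\epsilon)\le C|\epsilon|^{1/d},
\end{equation}
so $H(\epsilon)\to0$ as $\epsilon\to0$. By \eqref{increment} the limit is unchanged
when the $\epsilon_j$ are changed by factors between $1/2$ and $2$, and so it is
independent of $\epsilon$. This reproves the unrestricted convergence, and the limit is
$\Phi_0.\varphi$ by \cite[Theorem 1]{BS}. As $H$ is non-decreasing,
\[
\Omega_\varphi(\epsilon)\le C\|\varphi\|_MH(\epsilon).
\]

If the $\chi_j$ equal $1$ near $\infty$, then (b) and Lemma~\ref{doubling} give, for
small $\epsilon$,
\[
H(\epsilon)\le2D(2^{k_0}\epsilon)\le CW(2^{k_0}\epsilon,U_1)\le CW(\epsilon,U).
\]
In general, the terms of $H$ with $2^{k+1}|\epsilon|>\epsilon_0$ add up to
$O(|\epsilon|)$. Each of the others is at most
$2\int_{2^k}^{2^{k+1}}D(s\epsilon)\,ds/s^2$, and
$D(s\epsilon)\le CW(s\epsilon,U)$ there. This proves (i).

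(ii) Take $\varphi_J$ and $T_J$ from Proposition~\ref{means}\,(c). Put
\[
\tilde\varphi_I=\varphi_I\prod_{j\notin I}f_j^{\ell_j},\qquad
\tilde\varphi_J=\debar\varphi_J\prod_{j\notin J}f_j^{\ell_j}
\quad\text{for } J=I\cup\{k\}.
\]
Let $\epsilon_j\to0$ for $j\notin J$, keeping the other parameters fixed. By dominated
convergence, and Stokes' theorem if $J\ne I$,
$\Phi_\epsilon.\tilde\varphi_J\to\pm T_J(\epsilon)$. Since $T_J(\epsilon)\to0$ and
$\Phi_\epsilon$ has an unrestricted limit, $\Phi_0.\tilde\varphi_J=0$. Hence
$\Omega_{\tilde\varphi_J}(\epsilon)\ge T_J(\epsilon)\ge C^{-1}W_J(\epsilon,K)$. If
$p=q$, then $\JJ=\{I\}$ and $(\Phi_\epsilon-\Phi_0).\varphi_I=T_I(\epsilon)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exponent}]
Write $W_J(\delta,U)$ for the value when all $\epsilon_j=\delta$. We use the standard
computation of volumes of sublevel sets; cf.\ \cite{DK}. For each term
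\eqref{Wterms}, choose a resolution that also principalizes the ideal
$(f_j)_{j\in J}$, and cover the fiber over $x$ by finitely many monomial charts
centered on that fiber. In such a chart $|f_J|\asymp|y^\alpha|$, and
\[
\int_{\Delta\cap\{|y^\alpha|^2<\delta\}}|y^b|^2\,d\lambda
\asymp\delta^{a}|\log\delta|^{k-1},\qquad
a=\min_{\alpha_s>0}\frac{b_s+1}{\alpha_s},
\]
where $k\le n$ is the number of indices $s$ at which the minimum is attained. The same
holds in any smaller polydisc with the same center. Moreover,
$|y^b|^2|y^\alpha|^{-2c}$ is integrable precisely when $c<a$. It follows that
$\omega_J+|J|-1$ is the least of the numbers $a$, so that $\omega$ is rational, and
that
\[
W(\delta,U)\asymp\delta^\omega|\log\delta|^\kappa
\]
for all small neighborhoods $U$ of $x$, with an integer $0\le\kappa<n$ independent of
$U$. Theorem~\ref{main} now gives \eqref{holder} and its sharpness. For general
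$\chi_j$, note that $\int_1^{\epsilon_0/\delta}s^{\omega-2}ds$ is bounded if
$\omega<1$ and is $O(|\log\delta|)$ if $\omega=1$.

Proposition~\ref{means} with $K=\{x\}$, together with \eqref{onebyd}, gives
$W(\delta,U')\le C\delta^{1/d}$. So $\omega\ge1/d$, and $\kappa=0$ in case of
equality. Finally, let $x\in Z_J$ and $r=|J|$. We have
$i\partial\debar|f_J|^2\le C\beta$, and the map $F$ in the proof of
Proposition~\ref{means} is onto. Hence
\[
W_J(\delta,U)\ge C^{-1}\delta^{1-r}\int_{U\cap P_J(\delta)}
(i\partial\debar|f_J|^2)^r\wedge\beta^{n-r}\ge C^{-1}\delta ,
\]
and so $\omega\le1$.
\end{proof}

\begin{proof}[Proof of \eqref{radius}]
Since $x$ is isolated in $Z_I$, neither side depends on the small neighborhood $U$
when $\epsilon$ is small. By Proposition~\ref{means} with $K=\{x\}$, $W$ is comparable
to the mean $D(\epsilon)$ of $u(t)=\sum_{f(z)=t}|z|^2$ over
$\{|t_j|^2<\epsilon_j\}$. Clearly $D(\epsilon)\le d\,r(\epsilon)^2$. Conversely, if
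$z\in U\cap P_I(\epsilon)$, the sub-mean value inequality gives
$|z|^2\le u(f(z))\le4^nD(4\epsilon)$, and $D(4\epsilon)\le CD(\epsilon)$ by
Lemma~\ref{doubling}.
\end{proof}

\section{Proof of Theorem \ref{converse}}

We need the Hartshorne--Lichtenbaum vanishing theorem, \cite[Theorem 3.1]{Ha},
\cite[Theorem 8.2.1]{BrS}. If $R$ is an $n$-dimensional Noetherian local ring whose
completion is a domain, and $\mathfrak a$ is an ideal with $\dim R/\mathfrak a>0$,
then the local cohomology module $H^n_{\mathfrak a}(R)$ is zero. When $V$ is
irreducible at $x$, the completion of $R=\mathcal O_{V,x}$ is a domain, e.g., by
Artin's approximation theorem, \cite{Ar}. If $\mathfrak a=(g_1,\dots,g_n)$, then
$H^n_{\mathfrak a}(R)$ is the direct limit of the rings $R/(g_1^k,\dots,g_n^k)$ under
multiplication by $g_1\cdots g_n$. Looking at the class of $1$ we obtain the following.

\begin{lemma}\label{HLV}
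Let $V$ be irreducible at $x$ and let $g_1,\dots,g_n\in\mathcal O_{V,x}$ have a
non-isolated common zero at $x$. Then
$(g_1\cdots g_n)^{k-1}\in(g_1^k,\dots,g_n^k)$ for some $k\ge1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{converse}]
In case (A) the limit exists by Theorem~\ref{main}. We next show that (B) is
equivalent to
\begin{equation}\label{Bprime}
\nu_I(U\cap S_I(\epsilon))\to0\qquad\text{as }\epsilon\to0 .
\end{equation}
The integral in (B) dominates a constant times $\nu_I(U\cap S_I(\epsilon))$. It is in
turn at most a constant times
$\sum_{m\in\Z_{\ge0}^p}2^{-\|m\|}\nu_I(U\cap S_I(2^{-m}\epsilon))$, which gives the
equivalence. For $\varphi$ supported in a compact subset of $U$, Proposition~\ref{key}
bounds $|\Phi_\epsilon.\varphi|$ by \eqref{dyadic} with $J=L=I$ and $U'=U$. By
Lemma~\ref{shell} and dominated convergence, \eqref{Bprime} thus implies that
$\Phi_\epsilon\to0$ in $U$, for all $\mu$, $\ell_j$ and $\chi_j$. This argument
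applies to any open set $U\Subset X$.

Assume now that the limits exist near $x$. Multiplying by
$\prod_{j>p}f_j^{\ell_j}$ and first letting $\epsilon_j\to0$ for $j>p$, we see that
the unrestricted limits
\[
R^k=\lim_{\epsilon\to0}
\frac{\debar\chi_1^\epsilon\wedge\dots\wedge\debar\chi_p^\epsilon}
{(f_1\cdots f_p)^k}\wedge[V],\qquad k\ge1,
\]
exist. They are $\debar$-closed and annihilated by the ideal of $V$. For $j\le p$ we
have $\debar\chi_j^\epsilon\wedge[V]=\debar(\chi_j^\epsilon[V])\to0$ as
$\epsilon_j\to0$. Taking this limit first, we get
\begin{equation}\label{ann}
f_j^kR^k=0,\qquad j\le p .
\end{equation}
The positive currents
\[
\Theta_\epsilon=\bigwedge_{j\le p}\frac{\debar\chi_j^\epsilon\wedge df_j}{2\pi if_j}
\wedge[V]
\]
also have an unrestricted limit $\Theta$, and for a constant $c\ne0$,
\begin{equation}\label{theta}
(f_1\cdots f_p)^{k-1}df_I\wedge R^k=c\,\Theta .
\end{equation}
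Compute $\Theta$ by letting one $\epsilon_j$ tend to $0$ at a time. By the
Poincar\'e--Lelong formula, each step discards the components on which $f_j\equiv0$
and intersects the others with $\operatorname{div}f_j$. So $\Theta$ is an effective
cycle whose support $Y$ is empty or has pure dimension $n-p$.

We have $\Theta_\epsilon\wedge\beta^{n-p}=(2\pi)^{-p}\prod_jt_j\chi_j'(t_j)\,\nu_I$
with $t_j=|f_j|^2/\epsilon_j$. The mass of this measure tends to $0$ on compact sets
disjoint from $Y$. Each $t\chi_j'(t)$ is bounded below by a positive constant on some
interval, and finitely many dilates of that interval cover $[1/2,1]$. Hence
\eqref{Bprime} holds in a neighborhood of each point outside $Y$. This has two
consequences: (B) holds if $x\notin Y$, and every $R^k$ has support in $Y$.

It remains to prove (A) when $x\in Y$. Choose coordinates centered at $x$ and a linear
map $w\colon\C^N\to\C^{n-p}$ that is finite on $Y$ at $x$. Suppose that $x$ is not
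isolated in $Z_I\cap\{w=0\}$. By Lemma~\ref{HLV} there are $k\ge1$ and holomorphic
$a_j$, $b_s$ such that
\[
(f_1\cdots f_p)^{k-1}(w_1\cdots w_{n-p})^{k-1}=\sum_{j\le p}a_jf_j^k+\sum_sb_sw_s^k
\]
on $V$ near $x$. Multiply by $df_I\wedge R^k$ and push forward by $w$, in a small
neighborhood of $x$ where $w|_Y$ is proper over a polydisc. By \eqref{ann} and
\eqref{theta},
\[
c\,(w_1\cdots w_{n-p})^{k-1}\,w_*\Theta=\sum_sw_s^k\;w_*(b_s\,df_I\wedge R^k).
\]
Here $w_*\Theta$ is a positive integer, the degree of $w$ on the cycle $\Theta$. The
push-forwards on the right are $\debar$-closed currents of bidegree $(0,0)$, hence
holomorphic functions. Comparing the Taylor coefficients of
$(w_1\cdots w_{n-p})^{k-1}$ gives a contradiction. (If $p=n$, the right hand side is
an empty sum.) Thus $x$ is isolated in $Z_I\cap\{w=0\}$, and $Z_I$ has dimension $n-p$
near $x$.

No components are then discarded in the computation of $\Theta$, so $Y=Z_I$ near $x$.
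By assumption, $\chi_{p+1}^\epsilon\cdots\chi_q^\epsilon\,\Theta_\epsilon$ has an
unrestricted limit. It equals $\Theta$ if we first let
$\epsilon_{p+1},\dots,\epsilon_q\to0$. It equals the restriction of $\Theta$ to
$\{f_{p+1}\cdots f_q\ne0\}$ if we first let $\epsilon_1,\dots,\epsilon_p\to0$.
Therefore no $f_j$ with $j>p$ vanishes identically on a component of $Z_I$ at $x$, and
\eqref{CI} holds near $x$.
\end{proof}

\end{document}
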